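\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\G}{\mathcal G}
\newcommand{\SLG}{\mathtt{SLG}}
\newcommand{\HCP}{\mathtt{HCP}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\sub}[1]{\medskip\noindent{\it #1}}

\begin{document}

\begin{center}
{\large\bf ON LIE SUPERGROUPS, HARISH-CHANDRA PAIRS\\
AND THE MAURER--CARTAN FORM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textsc{Abstract.}
Lie supergroups and Harish-Chandra pairs form equivalent categories.
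This is due to Kostant \cite{Kostant} in the real case and to
Vishnyakova \cite{Vish} in the complex-analytic case. We give a short
proof covering both. A pair $(G,\g)$ determines an explicit flat
$1$-form on $\g_{\bar1}\times G$. The multiplication, its
associativity and the homomorphisms then all come from one lemma, which
extends a morphism from the reduction of a supermanifold, one odd
degree at a time. The proof uses no enveloping superalgebras, Hopf
superalgebras or Campbell--Hausdorff series, and neither the
Poincar\'e--Birkhoff--Witt theorem nor the Frobenius theorem. As a
consequence we recover the fact that a complex Lie supergroup and its
quotients by purely even closed subgroups are split.

\sect{1. Preliminaries}

Our supermanifolds are those of Berezin and Leites. They are either
complex-analytic ($\K=\mathbb C$), or smooth or real-analytic
($\K=\mathbb R$); the argument is the same in the three cases. The
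reduction $M_{\red}$ is regarded as a subsupermanifold of $M$. We write
morphisms by formulas in generalized points, such as
$(x,y)\mapsto(x,xy)$. We need three basic facts. For the first two see
\cite{DM,Leites,Var}; the third is immediate in coordinates.

\begin{itemize}
\item[(A)] Giving a morphism $f$ to a superdomain with coordinates
$y^i$ amounts to giving functions $f^*y^i$, of the same parities as the
$y^i$, whose reductions define a map to the domain. Other functions are
pulled back by Taylor's formula.
\item[(B)] A morphism which is bijective on points and on all tangent
spaces is an isomorphism (the inverse function theorem).
\item[(C)] If $G$ is an ordinary manifold, a morphism defined on
$T\times G$ is determined by its restrictions to the slices
$T\times\{g\}$, $g\in G$.
\end{itemize}

Let $\g$ be a finite-dimensional Lie superalgebra. As in \cite{DM}, the
degree and the parity $p$ of a differential form are counted
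separately, so that $dx$ has degree $1$ and the parity of $x$. A
{\it $\g$-valued form} on $M$ always means a section of
$\Omega_M\otimes\g$ of even parity. With the bracket
$[aX,bY]=(-1)^{p(X)p(b)}ab\,[X,Y]$, these forms make up an
{\it ordinary} differential graded Lie algebra. For an even vector
field $E$, the contraction $i_E$ is a derivation of degree $-1$, and
the Lie derivative is $L_E=d\,i_E+i_E\,d$. Thus the classical rules of
calculation apply with no additional signs. In particular, the
curvature of a $\g$-valued $1$-form $\omega$ satisfies the Bianchi
identity:
\begin{equation}\label{bianchi}
F_\omega:=d\omega+\tfrac12[\omega,\omega],\qquad
dF_\omega=-[\omega,F_\omega].
\end{equation}

\begin{definition}
A $\g$-valued $1$-form $\theta$ on $M$ is {\it flat} if $F_\theta=0$.
It is a {\it coframe} if it maps every tangent space of $M$ bijectively
onto $\g$ or, equivalently, if its components with respect to a basis
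of $\g$ form a basis of $\Omega^1_M$.
\end{definition}

Flatness is preserved by pull-backs and by homomorphisms of Lie
superalgebras. A coframe assigns to each $X\in\g$ the vector field
$\widetilde X$ with $\theta(\widetilde X)=X$. For homogeneous $X,Y$,
Cartan's formula for $d\theta$ gives
$F_\theta(\widetilde X,\widetilde Y)=
\pm([X,Y]-\theta([\widetilde X,\widetilde Y]))$. Hence
\begin{equation}\label{flat}
\text{a coframe is flat if and only if }X\mapsto\widetilde X
\text{ preserves brackets.}
\end{equation}

On a product $T\times M$ we also use forms {\it along} $M$. This means
that $T$ is a space of parameters: the differentials of functions on
$T$ are set equal to zero. The rules above remain valid, and a form on
$M$ can be read as a form along $M$.

A {\it Lie supergroup} $\G$ is a group object in the category of
supermanifolds. We denote its multiplication by $\mu$, its reduction by
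$G$ and its identity by $e$. Its Lie superalgebra $\g$ consists of the
left invariant vector fields, that is, of those $X$ with
$\mu^*\circ X=(\id\otimes X)\circ\mu^*$. (The inversion identifies it
with the superalgebra of right invariant fields used in \cite{Vish}.)
Evaluation at $e$ identifies $\g$ with $T_e\G$, and a basis of $\g$ is
a global frame, see \cite{Var}. The dual coframe $\theta$ is the
{\it Maurer--Cartan form}. It is flat by (\ref{flat}). Left invariance
of the dual vector fields of a coframe is equivalent to
\begin{equation}\label{left}
\mu^*\theta=\theta\quad\text{along the second factor of }\G\times\G.
\end{equation}
If $\Psi:\G\to\G'$ is a homomorphism, then differentiating
$\Psi(xy)=\Psi(x)\Psi(y)$ with respect to $y$ at $y=e$ gives
\begin{equation}\label{hom}
\Psi^*\theta'=(d\Psi)_e\,\theta .
\end{equation}
For $g\in G$, let $r_g$ be the right translation and $\Ad(g)$ the
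differential at $e$ of $y\mapsto gyg^{-1}$. Let $\theta_0$ be the
Maurer--Cartan form of the Lie group $G$. Applying (\ref{hom}) to the
inclusion $G\to\G$ and to $y\mapsto g^{-1}yg$, and using (\ref{left}),
we get
\begin{equation}\label{right}
\theta|_G=\theta_0,\qquad r_g^*\theta=\Ad(g)^{-1}\theta .
\end{equation}

\begin{definition}
A {\it Harish-Chandra pair} $(G,\g)$ consists of a Lie group $G$, a
finite-dimensional Lie superalgebra $\g$ with
$\g_{\bar0}=\operatorname{Lie}G$, and a representation $\alpha$ of $G$
by automorphisms of the superalgebra $\g$. We require that $\alpha$
extend the adjoint representation on $\g_{\bar0}$ and that
$(d\alpha)_e(X)=\ad X$ for $X\in\g_{\bar0}$. A {\it morphism}
$(\Phi,\varphi):(G,\g)\to(G',\g')$ consists of homomorphisms
$\Phi:G\to G'$ and $\varphi:\g\to\g'$ such that
$\varphi|_{\g_{\bar0}}=(d\Phi)_e$ and
$\varphi\,\alpha(g)=\alpha'(\Phi(g))\,\varphi$ for all $g\in G$.
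\end{definition}

We write $\SLG$ and $\HCP$ for the categories of Lie supergroups and of
Harish-Chandra pairs. No connectedness is assumed. There is the
standard functor
$$
R:\SLG\to\HCP,\qquad R(\G)=(G,\g)\text{ with }\alpha=\Ad,\qquad
R(\Psi)=(\Psi_{\red},(d\Psi)_e).
$$

Kostant \cite{Kostant} showed that $R$ is an equivalence in the smooth
case, see also \cite{DM}. Koszul \cite{Koszul} described the inverse
functor by means of the sheaf
$\operatorname{Hom}_{\mathfrak U(\g_{\bar0})}(\mathfrak U(\g),\mathcal
F_G)$, where $\mathcal F_G$ is the structure sheaf of $G$. Vishnyakova
\cite[Theorem 1]{Vish} used this sheaf to settle the complex-analytic
case. Carmeli and Fioresi \cite{CF} gave a more concise proof on the
same lines, and Hoshi, Masuoka and Takahashi \cite{HMT} treated
complete fields. These proofs need the Poincar\'e--Birkhoff--Witt
theorem and the Hopf structure of an enveloping superalgebra. One must
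then check that explicit formulas define morphisms, satisfy the group
axioms, and reproduce the multiplication of a given supergroup.
Gavarini \cite{Gav} instead presents the groups of points over Weil
superalgebras by generators and relations, and proves splitting
theorems for them. A product built from a graded Campbell--Hausdorff
series appears in \cite[Appendix A]{GM}, and Kalus \cite{Kalus} deduces
the complex case from the real one. In the proof below no formula for
the product is written down, and the identities it must satisfy follow
from a uniqueness statement.

The tools that we use are old. Recovering a group and its homomorphisms
from the Maurer--Cartan form is \'E.~Cartan's method, see
\cite[Chapter 3]{Sharpe}; our models are flat Cartan connections. The
series (\ref{beta}) is the classical expression for this form in
exponential coordinates. For a given supergroup it is computed, by
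rescaling the odd coordinates, in \cite{KRR}. Recursion by means of the
odd Euler field is the normal coordinate technique of supergravity, see
\cite{Tsimpis}. Proposition \ref{univ} is related to the description of
supergroup actions by Harish-Chandra pairs, stated in \cite{DM} and
proved in \cite{BCC} with Koszul's sheaf. Our contribution is to
combine these tools into a direct proof of the equivalence.

\sect{2. The equivalence of $\SLG$ and $\HCP$}

We first define models of a Harish-Chandra pair. They keep only the
Maurer--Cartan form of a Lie supergroup and the right action of its
reduction. We prove one existence and uniqueness statement for
morphisms between models. We then deduce from it that $R$ is
essentially surjective and that it is bijective on morphisms.

\sub{2.1 Models and their morphisms.}

\begin{definition}
A {\it model} of a Harish-Chandra pair $(G,\g)$ is a supermanifold $\G$
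with reduction $G$, together with a flat $\g$-valued coframe $\theta$
and a right action $a:\G\times G\to\G$. The action, written
$a(y,g)=yg=r_g(y)$, must extend the multiplication of $G$ and satisfy
\begin{equation}\label{model}
a^*\theta=\theta_0\ \text{ along }G,\qquad
r_g^*\theta=\alpha(g)^{-1}\theta\ \text{ for all }g\in G.
\end{equation}
\end{definition}

Putting $y=e$ in the first condition gives $\theta|_G=\theta_0$. By
(\ref{left}) and (\ref{right}), every Lie supergroup $\G$ is a model of
$R(\G)$.

Let $\G$ and $\G'$ be models of $(G,\g)$ and $(G',\g')$, and let
$(\Phi,\varphi)$ be a morphism between these pairs. Let $T$ be any
supermanifold. We call a morphism $f:T\times\G\to\G'$ {\it compatible}
with $(\Phi,\varphi)$ if
\begin{equation}\label{comp}
f^*\theta'=\varphi\theta\ \text{ along }\G,\qquad
f(t,yg)=f(t,y)\Phi(g)\ \text{ for all }g\in G.
\end{equation}
This property survives a change of parameters $T'\to T$. Moreover, if
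$f$ and $f'$ are compatible with two composable morphisms of pairs,
then $f'(t,f(t,y))$ is compatible with their composition.

\begin{proposition}\label{univ}
For every morphism $x:T\to\G'$ there is exactly one morphism
$f:T\times\G\to\G'$ which is compatible with $(\Phi,\varphi)$ and
satisfies $f(t,e)=x(t)$.
\end{proposition}

The proof rests on two lemmas. Let $U$ be an ordinary manifold, and let
$\xi^1,\dots,\xi^m$ be the coordinates of $\K^{0|m}$. On
$T\times U\times\K^{0|m}$ we consider forms along $U\times\K^{0|m}$. We
give {\it weight} $1$ to $\xi^j$ and $d\xi^j$, and weight $0$ to
functions and forms coming from $T\times U$. A form of given degree is
a finite sum of weight components, and its component of weight $0$ is
its restriction to $T\times U$. For the Euler field
$E=\sum\xi^j\,\partial/\partial\xi^j$, the operator $L_E$ multiplies
the component of weight $k$ by $k$.

\begin{lemma}\label{euler}
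Let $\omega$ be a $\g$-valued $1$-form along $U\times\K^{0|m}$. Put
$u=i_E\omega$ and $D=L_E+\ad u$. Then
\begin{itemize}
\item[\rm(i)] $i_EF_\omega=D\omega-du$;
\item[\rm(ii)] if $i_EF_\omega=0$, then $DF_\omega=0$;
\item[\rm(iii)] if $\gamma$ is a $\g$-valued form with
$\gamma|_{T\times U}=0$ and $D\gamma=0$, then $\gamma=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), add $i_Ed\omega=L_E\omega-du$ and
$\frac12i_E[\omega,\omega]=[u,\omega]$. If $i_EF_\omega=0$, then
(\ref{bianchi}) gives
$L_EF_\omega=-i_E[\omega,F_\omega]=-[u,F_\omega]$, which is (ii).
Finally, $u$ has no component of weight $0$, so $\ad u$ raises weights.
In (iii), the lowest nonzero component $\gamma_k$ of $\gamma$ would
therefore satisfy $k\gamma_k=0$ with $k>0$, which is impossible.
\end{proof}

\begin{lemma}\label{ext}
Let $\theta$ be a flat $\g$-valued coframe on a supermanifold $N$, and
let $\omega$ be a flat $\g$-valued $1$-form on a supermanifold $M$.
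Suppose that $f_0:T\times M_{\red}\to N$ satisfies
$f_0^*\theta=\omega|_{M_{\red}}$ along $M_{\red}$. Then $f_0$ has
exactly one extension $f:T\times M\to N$ with $f^*\theta=\omega$ along
$M$.
\end{lemma}

\begin{proof}
It suffices to prove this locally on $T\times M$, because local
extensions glue by uniqueness. So let $M=U\times\K^{0|m}$, and let
$f_0$ take values in a chart of $N$ with coordinates $y^i$. Put
$u=i_E\omega$. Denote by $\theta^b$ and $u^b$ the components of
$\theta$ and $u$ in a homogeneous basis of $\g$. Since $\theta$ is a
coframe, $dy^i=\sum_b\theta^bc^i_b$ for an invertible matrix of
functions $(c^i_b)$. The equation $i_Ef^*\theta=u$ is thus equivalent
to the system
$$
E(f^*y^i)=\sum_b u^b\,f^*c^i_b .
$$
The $u^b$ have no components of weight $0$, so in weight $0$ both sides
vanish. In weight $k>0$ the left side is $k\,(f^*y^i)_k$. By Taylor's
formula, the right side involves only the components $(f^*y^j)_l$ with
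$l<k$, and it has the parity of $y^i$. Starting from
$(f^*y^i)_0=f_0^*y^i$, the system therefore determines all components
in $m$ steps. By (A), exactly one extension $f$ of $f_0$ satisfies
$i_Ef^*\theta=u$. This proves uniqueness.

For this $f$, the forms $f^*\theta$ and $\omega$ are both flat and have
the same contraction $u$ with $E$. Lemma \ref{euler}(i) gives
$D(f^*\theta)=du=D\omega$. The two forms agree on $T\times U$ by
hypothesis, so $f^*\theta=\omega$ by Lemma \ref{euler}(iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{univ}]
By (\ref{comp}) and (C), the restriction of $f$ to $T\times G$ has to
be $f_0(t,h)=x(t)\Phi(h)$. By (\ref{model}), along $G$ we have
$$
f_0^*\theta'=\Phi^*\theta_0'=\varphi\theta_0=(\varphi\theta)|_G .
$$
The form $\varphi\theta$ is flat. By Lemma \ref{ext}, $f_0$ has exactly
one extension $f$ with $f^*\theta'=\varphi\theta$ along $\G$. Now fix
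$g\in G$. The morphisms $f(t,yg)$ and $f(t,y)\Phi(g)$ agree on
$T\times G$. Along $\G$ they pull $\theta'$ back to
$\varphi\,\alpha(g)^{-1}\theta$ and
$\alpha'(\Phi(g))^{-1}\varphi\theta$ respectively, and these are the
same flat form. By Lemma \ref{ext} the two morphisms coincide, so $f$
is compatible.
\end{proof}

\sub{2.2 The Lie supergroup of a pair.}

\begin{proposition}\label{exist}
Every Harish-Chandra pair $(G,\g)$ has a model.
\end{proposition}

\begin{proof}
Choose a basis $X_1,\dots,X_m$ of $\g_{\bar1}$. On $V=\K^{0|m}$
consider the $\g$-valued function $\xi=\sum\xi^jX_j$ and the $1$-form
\begin{equation}\label{beta}
\beta=\sum_{k=0}^m\frac{(-\ad\xi)^k\,d\xi}{(k+1)!}.
\end{equation}
Since $i_Ed\xi=\xi$ and $[\xi,\xi]=0$, we have $i_E\beta=\xi$. The
$k$-th term of (\ref{beta}) has weight $k+1$, and $(\ad\xi)^{m+1}=0$.
Hence the sum $L_E\beta+[\xi,\beta]$ telescopes to $d\xi$. Apply Lemma
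\ref{euler} to $\beta$, with $T$ and $U$ single points. Part (i) gives
$i_EF_\beta=0$, and then (ii) and (iii) give $F_\beta=0$.

Let $A$ be the function $h\mapsto\alpha(h)^{-1}$ on $G$, and put
$$
\G=V\times G,\qquad (v,h)g=(v,hg),\qquad \theta=\theta_0+A\beta .
$$
From $(d\alpha)_e=\ad$ we get $dA=-(\ad\theta_0)A$, and so
$d(A\beta)=A\,d\beta-[\theta_0,A\beta]$. As $A$ preserves brackets,
$$
F_\theta=F_{\theta_0}+d(A\beta)+[\theta_0,A\beta]
+\tfrac12A[\beta,\beta]=F_{\theta_0}+AF_\beta=0 .
$$
At a point $h\in G$ the form $\theta$ equals
$\theta_0+\alpha(h)^{-1}d\xi$, so it is a coframe. Along $G$ we have
$a^*\beta=0$, and $a^*\theta_0=\theta_0$ by left invariance. This is
the first condition in (\ref{model}). The second follows from
$r_g^*\theta_0=\alpha(g)^{-1}\theta_0$, $r_g^*A=\alpha(g)^{-1}A$ and
$r_g^*\beta=\beta$.
\end{proof}

\begin{proposition}\label{group}
Every model $\G$ of $(G,\g)$ is a Lie supergroup with a multiplication
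that extends the action of $G$, and $R(\G)\simeq(G,\g)$.
\end{proposition}

\begin{proof}
In this proof compatibility refers to the identity morphism of
$(G,\g)$. Proposition \ref{univ}, with $T=\G$ and initial value
$\id_\G$, gives a morphism $\mu(x,y)=xy$ which is compatible in $y$ and
satisfies $xe=x$. Its restriction to $\G\times G$ is the given action.

The morphisms $y\mapsto ey$ and $y\mapsto y$ are compatible and agree
at $y=e$. The morphisms $(xy)z$ and $x(yz)$ are compatible in $z$, with
parameters $(x,y)$, and agree at $z=e$. By uniqueness in Proposition
\ref{univ},
$$
ey=y,\qquad (xy)z=x(yz).
$$
The morphism $s(x,y)=(x,xy)$ is bijective on points. It is bijective on
tangent spaces, because $\mu$ preserves the coframe $\theta$ along the
second factor. By (B) it is an isomorphism. The second component
$\iota(x)$ of $s^{-1}(x,e)$ satisfies $x\,\iota(x)=e$. A monoid in
which every element has a right inverse is a group, so $\G$ is a Lie
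supergroup. Its reduction is the Lie group $G$.

Since (\ref{left}) holds, the fields $\widetilde X$, $X\in\g$, are left
invariant. Their values at $e$ exhaust $T_e\G$. By (\ref{flat}), the
map $X\mapsto\widetilde X$ therefore identifies $\g$ with the Lie
superalgebra of $\G$, and $\theta$ with its Maurer--Cartan form. As
$\theta|_G=\theta_0$, this identification is the identity on
$\operatorname{Lie}G$. Comparing (\ref{right}) with (\ref{model}) gives
$\Ad=\alpha$.
\end{proof}

\sub{2.3 Homomorphisms.}

\begin{proposition}\label{full}
Let $\G$ and $\G'$ be Lie supergroups. Every morphism
$(\Phi,\varphi):R(\G)\to R(\G')$ equals $R(\Psi)$ for exactly one
homomorphism $\Psi:\G\to\G'$.
\end{proposition}

\begin{proof}
By Proposition \ref{univ}, with $T$ a point, exactly one morphism
$\Psi:\G\to\G'$ is compatible with $(\Phi,\varphi)$ and satisfies
$\Psi(e)=e$. By (\ref{hom}), any homomorphism inducing $(\Phi,\varphi)$
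has these two properties. This gives uniqueness.

By (\ref{left}) and associativity, the multiplications of $\G$ and
$\G'$ are compatible with the identity morphisms in their second
variables. Hence $\Psi(xy)$ and $\Psi(x)\Psi(y)$ are both compatible
with $(\Phi,\varphi)$ in $y$. They agree at $y=e$, so they coincide by
Proposition \ref{univ}. Thus $\Psi$ is a homomorphism. Finally,
(\ref{comp}) at $y=e$ gives $(d\Psi)_e=\varphi$ and $\Psi_{\red}=\Phi$.
\end{proof}

\sub{2.4 The theorem.}
The functor $R$ is essentially surjective by Propositions \ref{exist}
and \ref{group}, and fully faithful by Proposition \ref{full}. This
establishes the following result.

\begin{theorem}\label{main}
The functor $R$ is an equivalence from the category of complex Lie
supergroups to the category of complex Harish-Chandra pairs. The same
holds over $\mathbb R$, in the smooth and in the analytic setting.
\end{theorem}

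\sect{3. Split homogeneous supermanifolds}

Recall that a supermanifold is {\it split} if its structure sheaf is
isomorphic to the exterior algebra of a locally free sheaf on its
reduction. Let $\G$ be a Lie supergroup and $H$ a closed Lie subgroup
of $G$. The functions on $\G/H$ are the functions on $\G$ that are
invariant under the right action of $H$. The following result of
\cite{Vish} can be read off from our model.

\begin{corollary}
The structure sheaf of $\G/H$ is isomorphic to
$\mathcal F_{G/H}\otimes\bigwedge\g_{\bar1}^*$. In particular, $\G/H$
and $\G$ itself are split.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, $\G$ is isomorphic to the Lie supergroup
$V\times G$ of 2.2 through an isomorphism which is the identity on $G$.
This isomorphism commutes with the right action of $H$. On $V\times G$
the group $H$ acts on the second factor only. The invariant functions
are therefore the polynomials in $\xi^1,\dots,\xi^m$ with coefficients
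in $\mathcal F_{G/H}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCC} {\it Balduzzi L., Carmeli C., Cassinelli G.} Super
$G$-spaces. arXiv:0809.3870.

\bibitem{CF} {\it Carmeli C., Fioresi R.} Superdistributions, analytic
and algebraic super Harish-Chandra pairs. Pacific J. Math. 263 (2013),
29--51. arXiv:1106.1072.

\bibitem{DM} {\it Deligne P., Morgan J.W.} Notes on supersymmetry
(following Joseph Bernstein). In: Quantum Fields and Strings: A Course
for Mathematicians, Vol. 1, 41--97. AMS, Providence, 1999.

\bibitem{Gav} {\it Gavarini F.} A new equivalence between super
Harish-Chandra pairs and Lie supergroups. Pacific J. Math. 306 (2020),
451--485. arXiv:1609.02844.

\bibitem{GM} {\it de Goursac A., Michel J.-P.} Superunitary
representations of Heisenberg supergroups. arXiv:1601.07387.

\bibitem{HMT} {\it Hoshi M., Masuoka A., Takahashi Y.} Hopf-algebraic
techniques applied to super Lie groups over a complete field.
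arXiv:1706.02839.

\bibitem{KRR} {\it Kallosh R., Rahmfeld J., Rajaraman A.} Near horizon
superspace. arXiv:hep-th/9805217.

\bibitem{Kalus} {\it Kalus M.} Almost complex structures on real Lie
supergroups. arXiv:1012.4429.

\bibitem{Kostant} {\it Kostant B.} Graded manifolds, graded Lie theory,
and prequantization. Lecture Notes in Math. 570, 177--306. Springer,
Berlin, 1977.

\bibitem{Koszul} {\it Koszul J.-L.} Graded manifolds and graded Lie
algebras. In: Proceedings of the International Meeting on Geometry and
Physics (1982), 71--84. Pitagora, Bologna.

\bibitem{Leites} {\it Leites D.A.} Introduction to the theory of
supermanifolds. Russian Math. Surveys 35 (1980), 1--64.

\bibitem{Sharpe} {\it Sharpe R.W.} Differential Geometry: Cartan's
Generalization of Klein's Erlangen Program. Graduate Texts in Math.
166. Springer, New York, 1997.

\bibitem{Tsimpis} {\it Tsimpis D.} Curved 11D supergeometry.
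arXiv:hep-th/0407244.

\bibitem{Var} {\it Varadarajan V.S.} Supersymmetry for Mathematicians:
An Introduction. Courant Lecture Notes 11. AMS, Providence, 2004.

\bibitem{Vish} {\it Vishnyakova E.G.} On complex Lie supergroups and
split homogeneous supermanifolds. Transform. Groups 16 (2011),
265--285. arXiv:0908.1164.

\end{thebibliography}
\end{document}
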